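# The Morse Fibration Theorem for Arbitrary Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barraud, Damian, Humilière and Oancea computed the homology of the total space of a Hurewicz fibration by a Morse complex on the base, whose differential involves moduli spaces of all dimensions. We remove the hypothesis that the map is a fibration. The fiber at a critical point is replaced by the pullback of the total space to the compactified stable manifold. For a Morse–Smale flow, the resulting complex computes the singular homology of the source of any continuous map, after an arbitrarily small thickening. In sheaf cohomology no thickening is needed. There the theorem holds for every map and every sheaf, without transversality, for degenerate critical points, and in infinite dimension. Conversely, its validity for all maps determines the twisting cocycle.

## 1. Introduction and main results

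Let $X$ be a closed manifold, $f$ a Morse function and $\xi$ a Morse–Smale negative pseudo-gradient. Write $|x|$ for the index of a critical point and $C_*$ for normalized cubical chains over $\mathbb Z$. The fundamental classes of the spaces $\overline{\mathcal L}(x,y)$ of broken trajectories have representatives $s_{x,y}$ such that
$$\partial s_{x,y}=\sum_z(-1)^{|x|-|z|}s_{x,z}\times s_{z,y}.\tag{1}$$
For a Hurewicz fibration $F\to E\to X$, these chains act on $C_*(F)$ through a lifting function and twist the differential of $C_*(F)\otimes\langle\mathrm{Crit}(f)\rangle$. The Fibration Theorem [BDHO, Theorem A] states that the twisted complex computes $H_*(E)$ together with its Leray–Serre spectral sequence. This paper extends the theorem to maps with no lifting property.

*The Morse complex of a map.* Let $E$ be any topological space and $\pi:E\to X$ a continuous map. Let $\overline W^s(x)$ be the space of broken trajectories from an arbitrary point to $x$. The *Morse fiber* of $\pi$ at $x$ is
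$$E_x=\{(e,\gamma)\in E\times\overline W^s(x)\ :\ \gamma\text{ starts at }\pi(e)\}.$$
Concatenation gives strictly associative maps $E_x\times\overline{\mathcal L}(x,y)\to E_y$, and hence a complex
$$C_*(X;\pi)=\bigoplus_x C_*(E_x)\otimes x,\qquad \partial(\alpha\otimes x)=\partial\alpha\otimes x+(-1)^{|\alpha|}\sum_y(\alpha\times s_{x,y})\otimes y .$$
Let $\Psi:C_*(X;\pi)\to C_*(E)$ be induced by the projection $E_x\to E$ if $|x|=0$, and be zero on the other summands.

Recall that $\pi$ is a *Serre microfibration* if a lift at time $0$ of a homotopy $I^k\times[0,1]\to X$ always extends over $I^k\times[0,\epsilon]$ for some $\epsilon>0$. The restriction of a Serre fibration to any open subset is an example.

**Theorem A (Fibration theorem for arbitrary maps).** *The map $\Psi$ is a chain homotopy equivalence in each of the following cases:*

*(a) $\pi$ is a Serre microfibration;*

*(b) $E$ and all $E_x$ are Euclidean neighborhood retracts (ENRs), for instance if $\pi$ is a smooth map of manifolds transverse to the stable manifolds;*

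*(c) $\pi$ is any continuous map, and $E_x$ is replaced by the space of pairs $(e,\gamma)$ such that $\gamma$ starts at distance less than $\varepsilon$ from $\pi(e)$. Here $\varepsilon>0$ is any number below the injectivity radius.*

*In each case $E$ is weakly equivalent to a space built by attaching the products $E_x\times D^{|x|}$ in order of index, and the spectral sequence of this filtration is that of $C_*(X;\pi)$.*

This is proved in §3, where we also recover the Fibration Theorem. One could instead turn $\pi$ into a fibration, but that uses all paths in $X$. Theorem A says that gradient lines suffice. For example, let $E$ be the maximum of the height function on $S^n$. The homotopy fiber is $\Omega S^n$, whereas the Morse fibers are a point and $S^{n-1}$.

*Filtered complexes.* The theorem gives more than [BDHO] even for fibrations, since it is local on $E$. For any continuous function $h:E\to\mathbb R$, the Morse complex computes the whole persistence module $H_*(\{h<t\})$ (Corollary 3.3). An example is the length filtration of the free loop space.

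*Gradient systems.* Allowing all maps also makes an induction possible. The moduli space $\overline{\mathcal L}(x,y)$ is itself a Morse fiber, namely that of the inclusion of the unstable sphere $S_x$. So the theorem below the level of $x$ produces the chains $s_{x,y}$, with no need for transversality or gluing.

We run this induction for *gradient systems* (Definition 2.2). By §7, these include:

- continuous gradient-like flows with finitely many rest points on compact metric spaces;
- gradient flows of Morse–Bott or real-analytic functions on closed manifolds, for any metric;
- a class of Palais–Smale functionals on Hilbert manifolds, containing the energy of a bumpy metric on the free loop space.

Let $W$ be the space of broken trajectories that end at a rest point. Let $S_x$ be the intersection of the unstable set of $x$ with a level just below $f(x)$. From now on cohomology is sheaf cohomology, and cochain complexes are in nonnegative degrees.

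**Theorem B (All maps and all sheaves).** *For every gradient system there are a complex of sheaves $V$ on the set of rest points, with $H^k(V_x)\cong\widetilde H^{k-1}(S_x)$, and a twisting cocycle $s$ carried by the broken trajectories between rest points, with the following property. For every continuous map $\pi:E\to X$ and every complex of sheaves $\mathcal G$ on $E$, the cochains of $E\times_XW$ with coefficients in $\mathcal G\otimes V$, twisted by $s$, compute $H^*(E;\mathcal G)$.*

*If the rest points are isolated, each $V_x$ may be any complex of free abelian groups with the stated cohomology.*

For a Morse function we may take $V_x=\mathbb Z[-|x|]$. The complex is then $\prod_xC^{*-|x|}(E_x;\mathcal G)$. Twisting cocycles are defined in §4, and Theorem B is Theorem 5.2.

*Relation to the Barraud–Cornea cocycle.* Call a twisting cocycle *universal* if it has the property in Theorem B.

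**Theorem C (Characterization of the cocycle).**

*(i) A twisting cocycle is universal if and only if the property holds for the inclusion of each rest point, with $\mathcal G=\mathbb Z$.*

*(ii) Universal cocycles are unique up to quasi-isomorphism. In particular, the cohomology of $V$ is forced.*

*(iii) For a Morse function on a closed manifold, with any metric, a universal cocycle with $V_x=\mathbb Z[-|x|]$ satisfies (1). Up to sign, $s_{x,y}$ represents the intersection class of $S_x$ and $W^s(y)$. When this intersection is transverse, that is the fundamental class of the moduli space.*

This combines Theorems 5.3 and 6.1.

*Range of validity.* In singular homology the thickening in Theorem A(c) cannot be omitted, even for a smooth map $S^2\to S^1$ (Example 3.5). Theorem B fails as soon as one forward orbit does not converge (Remark 7.2). We do not treat generalized cohomology theories in the setting of Theorem B.

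*Previous related work.* Over $\mathbb Z/2$, the Fibration Theorem is due to Barraud and Cornea [BC] for the path fibration and to Charette [Ch] in general. Riegel [Ri] extended it to closed one-forms, and Clivio and Riegel [CR] put $A_\infty$-structures on the complex. These works concern fibrations. Fourel [Fo] identified representations of a Morse–Smale flow category with sheaves that are constructible along the stable manifolds. He also pointed out that the twisted complex is defined for DG modules over that category. Our coefficients form such a module, but our maps and sheaves need not be constructible. For degenerate flows, algebraic models of $X$ itself appear in Conley theory [Fr] and in [KP, KN]. The groups $\widetilde H^{*-1}(S_x)$ are the cohomological Conley index [RS].

Several of our tools are borrowed. The space $Z$ of §3 is the limit of the graph of the flow, as in [HL], and is a variant of the classifying space of [CJS]. Calle and Liu [CL] compare that classifying space with $X$ by a Vietoris argument, and show that this can fail without transversality. Our use of microfibrations follows an idea of Weiss [We]. The resolution in §5 is analogous to a Cousin complex and to Nadler's decomposition of the diagonal [Na]. Resolving compact spaces by profinite sets is standard, see [Sc]. Viewing a virtual class as a functional on Čech cohomology follows Pardon [Pa].

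*Structure of the paper.* Section 2 sets up spaces of trajectories and §3 proves Theorem A. Section 4 is algebraic preparation for §§5–6, which prove Theorems B and C. Section 7 verifies the examples of gradient systems.

## 2. Broken trajectories

A map is *proper* if it is separated and closed and has compact fibers. This property is stable under base change. For metric spaces it means that a sequence whose image converges has a convergent subsequence.

Let $X$ be a separable metric space with a continuous flow $\phi$. Let $f$ be a continuous function that decreases strictly along every nonconstant orbit. Denote by $\Lambda$ the set of rest points.

**Definition 2.1.** A *broken trajectory* is a continuous path $\gamma:[a,b]\to X$, $a\le b$, with $f(\gamma(t))=t$, which maps each component of $\gamma^{-1}(X\setminus\Lambda)$ into one orbit. Its *source* is $\sigma\gamma=\gamma(b)$ and its *target* is $\tau\gamma=\gamma(a)$.

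We extend trajectories to $\mathbb R$ by constants, use the uniform metric, and write $\#$ for concatenation. Let $W$ consist of the trajectories with target in $\Lambda$, and $L\subset W$ of the nonconstant ones with source in $\Lambda$. The spaces $\overline W^s(x)$, $\overline W^u(x)$ and $\overline{\mathcal L}(x,y)$ are defined by fixing the target, the source, or both. The notation $W|_K$ means that the source lies in $K$.

**Definition 2.2.** The triple $(X,\phi,f)$ is a *gradient system* if:

- (G1) each set $\Lambda\cap\{f\le b\}$ is compact, and $f$ takes finitely many values on it;
- (G2) every forward orbit converges;
- (G3) $\sigma:W\to X$ is proper.

Let $c_1<c_2<\cdots$ be the values of $f$ on $\Lambda$, and put $\Lambda_i=\Lambda\cap f^{-1}(c_i)$. Fix rational numbers $r_i\in(c_{i-1},c_i)$, where $c_0=-\infty$. Let $S_i$ be the set of points on the level $r_i$ whose backward orbit converges to a point of $\Lambda_i$. Let $\rho:S_i\to\Lambda_i$ be this limit, and put $S_x=\rho^{-1}(x)$.

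**Lemma 2.3.** *In a gradient system:*

*(a) If the forward orbit $\gamma_p$ of $p$ converges to $x$, then concatenation with $\gamma_p$ is a homeomorphism $\{x\}\sqcup L|_x\to W|_p$.*

*(b) The set $S_i$ is compact and $\rho$ is continuous. Cutting off the part above the level $r_i$ is a homeomorphism $L|_{\Lambda_i}\to W|_{S_i}$ over $\Lambda_i$.*

*Proof.* A broken trajectory that meets an orbit follows it for as long as its level lies in the range of $f$ on that orbit. Hence both maps are continuous bijections. Their domains are compact by (G1) and (G3), since $L|_{\Lambda_i}$ is the closed subset $\{f\tau\le c_{i-1}\}$ of $W|_{\Lambda_i}$. By (G2), the map $\lambda\mapsto\lambda(r_i)$ from $L|_{\Lambda_i}$ to $S_i$ is onto, so it is a quotient map. Its composite with $\rho$ is $\sigma$. ∎

## 3. The Morse complex of a map

### 3.1 Construction

In this section $X$ is a closed manifold, and $(f,\xi)$ is a Morse–Smale pair with $\xi$ standard in Morse charts. We use the following results of Latour and Qin [Lat, Qi], in the form given in [BDHO, §§5.2, 7.3].

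- For $x\neq y$, the space $\overline{\mathcal L}(x,y)$ is a compact manifold with corners of dimension $|x|-|y|-1$.
- The space $\overline W^u(x)$ is a closed disc of dimension $|x|$ with boundary $\bigcup_{y\ne x}\overline{\mathcal L}(x,y)\times\overline W^u(y)$. Likewise $\overline W^s(x)$ is a disc.
- The target maps $\overline W^u(x)\to X$ define a CW structure. We denote its skeleta by $X_p$.

The usual topologies on these spaces agree with ours, because they are compact and the parametrization by $f$ is continuous.

By [BDHO, §§5.2, 7.3], there are chains $s_{x,y}$ satisfying (1), and chains $s_x$ representing generators of $H_{|x|}(\overline W^u(x),\partial\overline W^u(x))$, such that
$$\partial s_x=\sum_y s_{x,y}\times s_y .\tag{2}$$
We orient the local minima positively, so that $s_x$ is a point when $|x|=0$.

**Definition 3.1.** Let $Z=\bigcup_x\overline W^s(x)\times\overline W^u(x)$ be the compact space of broken trajectories that contain a critical point. Put
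$$E_\infty=\{(e,\gamma)\in E\times Z:\sigma\gamma=\pi(e)\},\qquad q(e,\gamma)=e,\qquad\pi_\infty(e,\gamma)=\tau\gamma .$$

The fiber of $\pi_\infty$ over a point of $W^u(x)$ is $E_x$. By (2), the formula $\Theta(\alpha\otimes x)=\alpha\times s_x$ defines a chain map $\Theta:C_*(X;\pi)\to C_*(E_\infty)$. We have $q_*\Theta=\Psi$, because $q_*(\alpha\times s_x)$ is degenerate when $|x|>0$.

### 3.2 Proof of the main theorem

**Theorem 3.2.** *(i) For every $\pi$, the map $\Theta$ induces an isomorphism, from the first page on, between the spectral sequences of the index filtration and of the filtration $E^p_\infty=\pi_\infty^{-1}(X_p)$.*

*(ii) In cases (a) and (b) of Theorem A, the map $q$ is a weak homotopy equivalence.*

*Proof. Step 1. The filtration.* The target of $\gamma\in Z$ lies in the unstable manifold of the last critical point on $\gamma$, and the index decreases strictly along $\gamma$. Hence $E^p_\infty$ is the union of $E_\infty^{p-1}$ and the disjoint closed subspaces $E_x\times\overline W^u(x)$, $|x|=p$. Each of them meets $E^{p-1}_\infty$ in $E_x\times\partial\overline W^u(x)$. By excision, the cross products with the $s_x$ give isomorphisms
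$$\bigoplus_{|x|=p}H_k(E_x)\longrightarrow H_{p+k}(E^p_\infty,E^{p-1}_\infty).$$
This is the map induced by $\Theta$ on the first page, which proves (i).

*Step 2. Case (b).* Suppose that $p\in W^s(x)$. Every element of $Z$ with source $p$ begins with the forward orbit of $p$, so $Z|_p\cong\overline W^u(x)$. Thus $q$ is a proper surjection whose fibers are discs.

The space $E_\infty$ is locally compact, separable, metrizable and finite-dimensional. It is the union of the finitely many closed subsets $E_x\times\overline W^u(x)$. Their nonempty intersections have the form
$$E_{x_0}\times\overline{\mathcal L}(x_0,x_1)\times\dots\times\overline{\mathcal L}(x_{k-1},x_k)\times\overline W^u(x_k),$$
and these are ENRs. By the union theorem for absolute neighborhood retracts, $E_\infty$ is an ENR.

Lacher's theorem [Lac, Theorem 1.2] states that a proper surjection of ENRs with cell-like fibers is a homotopy equivalence over every open subset of the target. This settles case (b). Taking $\pi=\mathrm{id}$, we also see that $Z|_B$ is contractible for every small open ball $B\subset X$.

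*Step 3. Case (a).* Embed $X$ in $\mathbb R^m$, give it the induced metric, and let $r$ retract a neighborhood onto $X$. Let $u:I^k\to E$ and $z:\partial I^k\to Z$ satisfy $\sigma z=\pi u$ on $\partial I^k$. It suffices to extend $z$ over $I^k$ and to deform $u$, rel $\partial I^k$, to a map $u'$ with $\sigma z=\pi u'$.

Apply the microfibration property once for each coordinate half-axis of $\mathbb R^m$. This gives $\epsilon>0$ and a map $U:I^k\times[-\epsilon,\epsilon]^m\to E$ with
$$U(a,0)=u(a),\qquad\pi U(a,v)=r(\pi u(a)+v).$$
Choose $\delta>0$ such that $2k\delta$ is less than $\epsilon$ and less than the injectivity radius. Triangulate $I^k$ so that $\pi u$ maps each simplex to a set of diameter less than $\delta$.

We extend $z$ over the $j$-skeleton inductively, with $d(\sigma z,\pi u)\le2j\delta$. At interior vertices choose exact lifts. On the boundary of a $(j+1)$-simplex, $\sigma z$ takes values in the open ball $B$ of radius $(2j+1)\delta$ about the image of a vertex. We extend $z$ over the simplex inside the contractible set $Z|_B$.

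Now $v=\sigma z-\pi u$ takes values in $[-\epsilon,\epsilon]^m$ and vanishes on $\partial I^k$. The homotopy $U(a,tv(a))$ is the required deformation. ∎

*Proof of Theorem A.* In cases (a) and (b), $\Psi=q_*\Theta$ is a quasi-isomorphism between complexes of free abelian groups, hence a homotopy equivalence. For (c), put
$$E^\varepsilon=\{(e,p)\in E\times X:d(\pi(e),p)<\varepsilon\}.$$
This is an open subset of a trivial fibration over $X$, so case (a) applies to it. Its Morse fibers are the thickened ones. Contraction along geodesics shows that $E^\varepsilon\to E$ is a homotopy equivalence. ∎

### 3.3 Fibrations

**Corollary 3.3.** *Let $\pi$ be a Serre fibration and let $h:E\to\mathbb R$ be continuous. For every $t$, the map $\Psi$ restricts to a homotopy equivalence from the subcomplex of chains on which $h<t$ to $C_*(\{h<t\})$.*

*Proof.* Apply case (a) to the restriction of $\pi$ to $\{h<t\}$. ∎

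To compare with [BDHO], let $X$ be connected, and let $\pi$ be a Hurewicz fibration with fiber $F$ and a transitive lifting function. The construction there uses a map $g:X\to X$ that is homotopic to the identity and sends all critical points to the basepoint. The twisting cocycle is the image of $(s_{x,y})$ under $\lambda\mapsto g\circ\lambda$. Let $\pi':E'=g^*E\to X$, which is fiber homotopy equivalent to $\pi$.

**Proposition 3.4.** *There is a filtered chain map from $C_*(X;\pi')$ to the complex $C_*(X;C_*(F))$ of [BDHO] that is an isomorphism on the first page. The spectral sequence of Theorem 3.2 for $\pi'$ is the Leray–Serre spectral sequence.*

*Proof.* Transport along $g\circ\gamma$ defines a retraction $h_x:E'_x\to F$ onto the fiber over the constant trajectory. It is a homotopy equivalence, since $\overline W^s(x)$ is contractible. By transitivity, these maps turn concatenation with $\lambda$ into the action of $g\circ\lambda$. This proves the first claim.

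Transport also defines $h:E'_\infty\to E'$ with $\pi'h=\pi'_\infty$. Shortening $\gamma$ shows that $h$ is homotopic to $q$. On $E'_x\times\overline W^u(x)$, the map $h$ is $h_x\times\mathrm{id}$ followed by a fiber homotopy trivialization of $E'$ over the cell. It is therefore an isomorphism on the first page of the skeletal spectral sequences. ∎

**Example 3.5.** Let $X=S^1$, with one maximum $x$ and one minimum $y$. Let $K\subset S^2$ be a Warsaw circle. Choose a smooth function $\pi:S^2\to(-1,1)$ that vanishes exactly on $K$ and has opposite signs on the two complementary regions. View $(-1,1)$ as an arc of $S^1$ centered at $x$. Then
$$E_x=K,\qquad E_y=\{\pi\ge0\}\sqcup\{\pi\le0\}.$$
Since $H_1(K)=0$, every class of degree $2$ in the Morse complex comes from $E_y$. Both pieces of $E_y$ are proper subsets of $S^2$, so $\Psi$ vanishes on $H_2$. Hence $\Psi$ is not a quasi-isomorphism.

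## 4. Twisted complexes of sheaves

### 4.1 Cubical cochains on a cover

We use proper base change for arbitrary topological spaces [St]: if $p$ is proper, then $Rp_*$ commutes with every base change, and its stalks are the cohomology of the fibers.

Call a proper map *light* if its fibers are totally disconnected, and hence profinite. On a profinite set, the functor of global sections is exact and commutes with direct sums, hence with tensoring by an abelian group. So for a light map $p$, the functor $p_*$ is exact, commutes with base change, and satisfies
$$\mathcal G\otimes p_*\mathcal H=p_*(p^{-1}\mathcal G\otimes\mathcal H).$$

A *cover* of a space $Y$ is a light surjection $\widetilde Y\to Y$. A *$j$-cube* is a map $\{0,1\}^j\to\widetilde Y$ with image in one fiber. It is *degenerate* if it is independent of some coordinate. The $j$-cubes form a space $Y_j$ that is light over $Y$.

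For a sheaf $\mathcal H$ on $Y$, let $\mathcal A^j\mathcal H$ be the sheaf on $Y$ of those sections of the pullback of $\mathcal H$ to $Y_j$ that vanish on degenerate cubes. The cubical boundary gives a differential $d_\square$. If $\mathcal H$ is a complex, we use $d=d_\square+(-1)^jd_{\mathcal H}$. A map of degree $m$ acts on $\mathcal A^j$ with the sign $(-1)^{jm}$.

A *correspondence* is a diagram $B\xleftarrow{\sigma}Y\xrightarrow{\tau}B'$ of metrizable spaces with $\sigma$ proper, together with a cover by a totally disconnected metrizable space $\widetilde Y$. Morphisms of correspondences include a lift to the covers. For a complex of sheaves $V$ on $B'$, put
$$\mathcal C_YV=\sigma_*\mathcal A^*(\tau^{-1}V).$$
If $V$ has torsion-free stalks, then so does $\mathcal C_YV$.

**Lemma 4.1.** *Let $\pi:E\to B$ be continuous, let $\mathcal G$ be a complex of sheaves on $E$, and let $\mathrm{pr}:E\times_BY\to E$ be the projection. There is a natural quasi-isomorphism*
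$$\mathcal G\otimes\pi^{-1}\mathcal C_YV\simeq R\,\mathrm{pr}_*(\mathrm{pr}^{-1}\mathcal G\otimes\tau^{-1}V).$$
*In particular, a morphism of correspondences that is a homeomorphism on $Y$ induces a quasi-isomorphism. The terms of $\mathcal C_YV$ have no higher cohomology on compact subsets of $B$.*

*Proof.* For any cover, $\mathcal H\to\mathcal A^*\mathcal H$ is a resolution. To check this on a stalk, fix a point $o$ of the fiber. Send a cube $u$ to the cube $hu$ with $hu(0,\cdot)=o$ and $hu(1,\cdot)=u$. This operation is continuous and preserves degeneracy, and $\partial hu+h\partial u$ is $u$ minus the constant cube at $o$. It therefore gives a contraction.

The space $Y_j$ is light over both $Y$ and $B$, and remains so after base change to $E$. Hence, for any sheaf $\mathcal H$ on $E\times_BY$, the sheaves $\mathcal A^j\mathcal H$ have no higher direct images under $\mathrm{pr}$. So $R\,\mathrm{pr}_*\mathcal H=\mathrm{pr}_*\mathcal A^*\mathcal H$. Base change and the projection formula for $Y_j\to B$ give the first assertion. The last one holds because the part of $Y_j$ over a compact subset of $B$ is profinite. ∎

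### 4.2 Twisting cocycles

Fix a gradient system. Embed $X$ in the Hilbert cube, and choose a continuous surjection $c$ from the Cantor set onto that cube. A *lift* of $\gamma\in W$ is a choice of points $u_r\in c^{-1}(\gamma(r))$ for all rational $r>f(\tau\gamma)$. A lift of $\lambda\in L$ is such a choice for the rational $r$ with $f(\tau\lambda)<r\le f(\sigma\lambda)$.

These index sets are locally constant. With the product topology, the lifts form covers $\widetilde W\to W$ and $\widetilde L\to L$. Both are totally disconnected, since the family $(u_r)$ determines the trajectory. Concatenation lifts associatively, by juxtaposing the families.

For a complex of sheaves $V$ on $\Lambda$, put
$$\mathcal KV=\mathcal C_WV\quad\text{on }X,\qquad\mathcal TV=\mathcal C_LV\quad\text{on }\Lambda .$$
Each is a locally finite direct sum, with one summand for each level of the target.

By base change, a section of $\mathcal K\mathcal TV$ is a section of $V$ over the composable pairs $(u,u')$ of cubes that vanishes when either cube is degenerate. Let $u\#u'$ denote the product cube followed by concatenation. The formula $(\Delta a)(u,u')=a(u\#u')$ defines natural, coassociative chain maps $\Delta:\mathcal K\to\mathcal K\mathcal T$ and $\Delta:\mathcal T\to\mathcal T\mathcal T$.

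Given a map $s:\mathcal TV\to V$ of degree $1$, put
$$D=d+\mathcal K(s)\Delta\ \text{ on }\mathcal KV,\qquad D=d+\mathcal T(s)\Delta\ \text{ on }\mathcal TV .$$
Given a section $\eta$ of $V^0$, denote by $\eta_W$ and $\eta_L$ its pullbacks to the $0$-cubes of $W$ and $L$.

**Definition 4.2.** A *twisting cocycle* is a triple $(V,s,\eta)$ such that $V$ has torsion-free stalks and
$$ds+sD=0,\qquad d\eta+s(\eta_L)=0.\tag{3}$$

Naturality and coassociativity give
$$D^2=\mathcal K(ds+sD)\Delta,\qquad D\eta_W=(d\eta+s\eta_L)_W,$$
and the same formulas hold for $\mathcal T$. So a twisting cocycle makes $D$ a differential, and gives a chain map $\eta_W:\mathbb Z_X\to(\mathcal KV,D)$.

Let $\mathrm{Gd}$ be the Godement resolution. The *Morse cochain complex* is
$$C^*(X;\pi,\mathcal G)=\Gamma\big(E;\mathrm{Gd}(\mathcal G\otimes\pi^{-1}\mathcal KV)\big).$$
By Lemma 4.1, with the untwisted differential $d$ it computes $H^*(E\times_XW;\mathcal G\otimes V)$. We equip it with $D$. Then $\eta_W$ induces a chain map
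$$\Psi^*:\Gamma(E;\mathrm{Gd}\,\mathcal G)\to C^*(X;\pi,\mathcal G).$$
The cocycle is *universal* if $\Psi^*$ is a quasi-isomorphism for all $(E,\pi,\mathcal G)$.

The operator $D-d$ strictly raises the level of the target, and each stalk involves finitely many levels. This gives the following principle.

**(F)** A map that commutes with $D$, preserves the summands, and is a quasi-isomorphism for $d$ on each summand is a quasi-isomorphism for $D$.

### 4.3 A local criterion

Define a complex $Q=\mathbb Z_\Lambda\oplus\mathcal TV[-1]$ and a map $\mu:Q\to V$ by
$$d_Q(n,w)=(0,-n\eta_L-Dw),\qquad\mu(n,w)=n\eta+s(w).$$
Equations (3) say exactly that $\mu$ is a chain map.

**Lemma 4.3.** *If the forward orbit of $p$ converges to $x$, then $\mathbb Z\to(\mathcal KV)_p$ is a quasi-isomorphism if and only if $\mu_x$ is one.*

*Proof.* Choose a lift $\tilde\gamma$ of $\gamma_p$, and consider the map
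$$(\mathcal KV)_p\to V_x\oplus(\mathcal TV)_x,\qquad a\mapsto\big(a(\tilde\gamma),\,a(\tilde\gamma\#\,\cdot\,)\big).$$
It intertwines $D$ with the differential $(v,w)\mapsto(dv+sw,Dw)$, and sends $\eta_W$ to $(\eta,\eta_L)$. It is a quasi-isomorphism by Lemma 2.3(a), Lemma 4.1 and (F). The cone of $(\eta,\eta_L):\mathbb Z\to V_x\oplus(\mathcal TV)_x$ has the differential
$$(n,w,v)\mapsto(0,\ n\eta_L+Dw,\ n\eta+sw+dv).$$
This is also the cone of $\mu_x$. ∎

## 5. Universal cocycles: construction and uniqueness

Suppose that $(V,s,\eta)$ is given, and satisfies (3), only on $\Lambda_{<i}=\Lambda_1\cup\dots\cup\Lambda_{i-1}$. This already determines the complex $\mathcal KV$ on $\{f<c_i\}$, where Lemma 4.3 applies. It also determines the complex $Q$ on $\Lambda_i$. To extend the cocycle over $\Lambda_i$ is the same as to give a chain map $\mu$ from $Q|_{\Lambda_i}$ to a complex with torsion-free stalks.

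**Proposition 5.1.** *If $\mu$ is a quasi-isomorphism on $\Lambda_{<i}$, then*
$$Q|_{\Lambda_i}\simeq\mathrm{Cone}(\mathbb Z_{\Lambda_i}\to R\rho_*\mathbb Z_{S_i})[-1].$$
*In particular $H^k(Q_x)\cong\widetilde H^{k-1}(S_x)$ for $x\in\Lambda_i$, where $\widetilde H^{-1}(\emptyset)=\mathbb Z$.*

*Proof.* The set $S_i$ lies in $\{f<c_i\}$. By Lemma 4.3, $\mathcal KV|_{S_i}$ is a resolution of $\mathbb Z_{S_i}$. Its terms have no higher cohomology on the compact fibers of $\rho$, by Lemma 4.1. Hence $\rho_*(\mathcal KV|_{S_i})$ represents $R\rho_*\mathbb Z_{S_i}$.

The cutting map of Lemma 2.3(b) lifts to the covers: keep $u_r$ for $r\le r_i$, and use $u_{r_i}$ at all higher levels. This lift commutes with concatenation at the target. It therefore induces a map
$$\rho_*(\mathcal KV|_{S_i})\longrightarrow\mathcal TV|_{\Lambda_i}\tag{4}$$
that commutes with $D$ and sends $\eta_W$ to $\eta_L$. By Lemma 4.1 and (F), this map is a quasi-isomorphism. ∎

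**Theorem 5.2.** *Every gradient system has a universal cocycle with $H^k(V_x)\cong\widetilde H^{k-1}(S_x)$. If $\Lambda$ is discrete, the $V_x$ can be any prescribed complexes of free abelian groups with this cohomology.*

*Proof. Step 1. Construction.* By induction on $i$, we build a cocycle for which $\mu$ is a quasi-isomorphism. One choice is $V|_{\Lambda_i}=Q|_{\Lambda_i}$ and $\mu=\mathrm{id}$. We call the result $V^{\mathrm{can}}$. Its cohomology is given by Proposition 5.1.

Now suppose that $\Lambda$ is discrete and the $V_x$ are prescribed. The locally constant integer functions on a metrizable profinite set form a free abelian group, so $Q_x$ is a complex of free abelian groups. By Proposition 5.1 it has the same cohomology as $V_x$. Two such complexes are homotopy equivalent, and we let $\mu_x$ be a homotopy equivalence.

*Step 2. Universality.* Since $\mu$ is a quasi-isomorphism, (G2) and Lemma 4.3 show that the cone of $\mathbb Z_X\to\mathcal KV$ has acyclic stalks. These stalks are torsion-free, so they remain acyclic after tensoring with any complex. Hence $\mathcal G\to\mathcal G\otimes\pi^{-1}\mathcal KV$ is a quasi-isomorphism on $E$, and so is $\Psi^*$. ∎

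**Theorem 5.3.** *For any twisting cocycle $(V,s,\eta)$ there is a unique chain map $\iota:V^{\mathrm{can}}\to V$ with $\iota\eta^{\mathrm{can}}=\eta$ and $\iota s^{\mathrm{can}}=s\,\mathcal T(\iota)$. The following are equivalent:*

1. *the cocycle is universal;*
2. *$\Psi^*$ is a quasi-isomorphism for the inclusion of each rest point, with $\mathcal G=\mathbb Z$;*
3. *$\mu$ is a quasi-isomorphism;*
4. *$\iota$ is a quasi-isomorphism.*

*Proof.* The first condition contains the second. The second implies the third by Lemma 4.3, and the third implies the first by Step 2 above.

On $\Lambda_i$, the two requirements on $\iota$ amount to $\iota=\mu\circ(\mathrm{id}\oplus\mathcal T(\iota))$. The right side involves only $\iota|_{\Lambda_{<i}}$, so this formula defines the chain map $\iota$ inductively. If $\iota$ is a quasi-isomorphism on $\Lambda_{<i}$, then $\mathrm{id}\oplus\mathcal T(\iota)$ is one on $\Lambda_i$, by Lemma 4.1 and (F). In that case $\iota$ is a quasi-isomorphism on $\Lambda_i$ if and only if $\mu$ is. Induction shows that the last two conditions are equivalent. ∎

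## 6. Comparison with the Barraud–Cornea cocycle

Let $f$ be a Morse function on a closed manifold. Let $\xi$ be a negative pseudo-gradient with hyperbolic zeros, such as $-\nabla f$ for any metric. No transversality is assumed. The set $S_x$ is a sphere of dimension $|x|-1$, so there is a universal cocycle with $V_x=\mathbb Z[-|x|]$. Fix any such cocycle.

Its components $s_{x,y}$ are functionals on the cochains of degree $k=|x|-|y|-1$ of the cover of $\overline{\mathcal L}(x,y)$. We regard such functionals as chains, with $\partial$ dual to $d$ and $\times$ dual to $\Delta$. The equation $sD=0$ then reads
$$\partial s_{x,y}+\sum_z(-1)^{|x|-|z|-1}s_{x,z}\times s_{z,y}=0,$$
which is (1). So $s_{x,y}$ is a cycle relative to the trajectories that are actually broken. It defines a homomorphism
$$[s_{x,y}]:H^k_c(\mathcal L(x,y))\to\mathbb Z,\qquad\mathcal L(x,y)=S_x\cap W^s(y).$$
Let $\theta_y$ be the Thom class of $W^s(y)$, and let $[S_x]$ generate the top reduced homology of $S_x$.

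**Theorem 6.1.** *We have $[s_{x,y}](a)=\pm\langle a\cup\theta_y,[S_x]\rangle$, with a sign independent of $a$. If $S_x$ and $W^s(y)$ are transverse, then $[s_{x,y}]$ is the fundamental class of $\mathcal L(x,y)$, up to sign.*

*Proof.* We may assume that $k\ge0$ and $f(y)=c_j<f(x)$. Write $\mathcal K_z$ for the summand of $\mathcal KV$ with target $z$.

*Step 1. The Thom class.* Put
$$U=W^s(y)\cup\bigcup_{f(z)<f(y)}W^s(z).$$
This set is open, since its complement is the union of the compact sets $\sigma(\overline W^s(z))$ with $z\ne y$ and $f(z)\ge f(y)$. Over $U$, the summand $\mathcal K_y$ is a subcomplex. The map $\overline W^s(y)|_U\to U$ is a proper injection with image $W^s(y)$, so $\mathcal K_y|_U\simeq\mathbb Z_{W^s(y)}[-|y|]$. The inclusion of $\mathcal K_y$ in $\mathcal KV\simeq\mathbb Z_U$ thus defines a class
$$\theta\in H^{|y|}(U,U\setminus W^s(y))=\mathbb Z\,\theta_y .$$

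Consider the disc $B=W^u(y)\cap\{f\ge r_j\}\subset U$, whose boundary is $S_y$. For $f(z)<f(y)$, cutting at a variable level gives a homeomorphism
$$[r_j,c_j]\times\overline{\mathcal L}(y,z)\cong\overline W^s(z)|_B .$$
The part over $S_y$ corresponds to the end $r_j$, so $H^*(B,S_y;\mathcal K_z)=0$. Consequently $\theta$ induces an isomorphism on $H^*(B,S_y;-)$. Since $H^{|y|}(B,S_y)=\mathbb Z$, this forces $\theta=\pm\theta_y$.

*Step 2. Evaluation.* Consider the sections of $\mathcal K_y$ over $S_x$ that vanish outside $U$. They form a subcomplex of $\Gamma(S_x;\mathcal KV)$ with cohomology $H_c^{*-|y|}(\mathcal L(x,y))$. By the definition of $\theta$, its inclusion induces $a\mapsto\pm a\cup\theta\in H^*(S_x)$.

The map (4) sends this subcomplex to the cochains on $\overline{\mathcal L}(x,y)$ that vanish on the broken trajectories, and it induces the identity on $H_c^*(\mathcal L(x,y))$. Therefore $[s_{x,y}](a)=\pm\ell(a\cup\theta)$, where $\ell$ is the composite
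$$H^{|x|-1}(S_x)\cong H^{|x|-1}((\mathcal TV)_x)\xrightarrow{\ s\ }\mathbb Z .$$
Because $\mu_x$ is a quasi-isomorphism, $\ell$ induces an isomorphism on reduced cohomology. Hence $\ell=\pm\langle\,\cdot\,,[S_x]\rangle$.

In the transverse case, $\theta_y$ restricts to the Thom class of $\mathcal L(x,y)$ in $S_x$. This gives the last assertion. ∎

## 7. Degenerate critical points and infinite dimension

**Proposition 7.1.** *A triple $(X,\phi,f)$ as in §2 is a gradient system in each of the following cases.*

*(a) $X$ is compact and $\Lambda$ is finite.*

*(b) $X$ is a connected, complete, separable Riemannian Hilbert manifold, possibly of finite dimension. The function $f$ is $C^2$, is bounded below and satisfies the Palais–Smale condition, and $\phi$ is the flow of $\xi=-\nabla f/(1+\|\nabla f\|^2)^{1/2}$. At each critical point $x$, the Hessian is the sum of a coercive operator and a compact operator. Moreover, either $x$ is isolated, or $|f-f(x)|^\vartheta\le K\|\nabla f\|$ near $x$ for some $K$ and some $0<\vartheta<1$.*

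The inequality holds for real-analytic functions in finite dimension, by Łojasiewicz's theorem. It holds with $\vartheta=1/2$ for Morse–Bott functions. For the energy of a bumpy metric, the hypotheses of (b) are classical on each component of the free loop space [Kl].

*Proof. Step 1. The broken trajectories in $\{f\le b\}$ are uniformly equicontinuous.* Fix a small $\epsilon>0$.

In case (a), choose disjoint open neighborhoods of the rest points, of diameter at most $\epsilon$. Choose $T>0$ such that every arc $\phi_{[-T,T]}(p)$ has diameter at most $\epsilon$. Outside the neighborhoods we have $|f(\phi_{\pm T}p)-f(p)|\ge\delta$ for some $\delta>0$, by compactness. A trajectory along which $f$ drops by less than $\delta$ therefore lies in one neighborhood or in one such arc.

In case (b), the critical set in $\{f\le b\}$ is compact and $f$ is locally constant on it. This gives (G1). Cover its nonisolated points by finitely many neighborhoods on which the inequality holds. Only finitely many critical points remain. Outside the $\epsilon$-balls about them, the Palais–Smale condition gives $1/\|\nabla f\|\le w(f)$ on $\{f\le b\}$, where
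$$w(t)=K_0+\sum_\nu K_\nu|t-a_\nu|^{-\vartheta_\nu}$$
is locally integrable. A trajectory has speed $1/\|\nabla f\|$. If its drop is small enough, its length outside the balls is less than $\epsilon$. It then meets at most one ball and has diameter at most $4\epsilon$.

In both cases it follows that forward orbits are Cauchy, which proves (G2).

*Step 2. Pointwise compactness.* Let $\gamma_n\in W$ have convergent sources. We may assume that their targets lie on one level $c$. Call $t\ge c$ *good* if $\{\gamma_n(t)\}$ is relatively compact. We claim that all $t\ge c$ are good. Only case (b) needs an argument.

Large $t$ are good, and the good levels form a closed set by Step 1. So it suffices to show that $t$ is good whenever some $a>t$ is good and $[t,a)$ contains no critical value.

Starting from any subsequence, we may assume that $\gamma_n(a)\to p$. Let $T_n\in[0,\infty]$ be the flow time from $\gamma_n(a)$ to $\gamma_n(t)$. If $T_n$ has a bounded subsequence, then $\gamma_n(t)$ has a convergent one. Otherwise the forward orbit of $p$ stays in $\{f\ge t\}$, which forces $p$ to be a critical point on the level $a$.

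In a chart centered at $p$, write $\xi(v)=-Hv+\Pi v+N(v)$. Here $\langle Hv,v\rangle\ge2\kappa\|v\|^2$ with $\kappa>0$, the operator $\Pi$ has finite rank, and $N$ is $\kappa$-Lipschitz on a small closed ball $B$. By Step 1 there is $t'\in[t,a)$ such that $\gamma_n([t',a])\subset B$ for large $n$. Since $p$ is a rest point, the orbits $v_n$ with $v_n(0)=\gamma_n(t')$ stay in $B$ for backward times that tend to infinity. Gronwall's inequality gives, for each $T$ and all large $n,m$,
$$\|v_n(0)-v_m(0)\|\le e^{-\kappa T}\operatorname{diam}B+\kappa^{-1}\sup_{[-T,0]}\|\Pi(v_n-v_m)\|.$$
By Arzelà–Ascoli, a subsequence of $\Pi v_n$ converges uniformly on compact intervals. Along it, $\gamma_n(t')$ is Cauchy. Now repeat the argument with $t'$ in place of $a$. As $t'$ is not critical, the flow times have a bounded subsequence, and so $\gamma_n(t)$ has a convergent subsequence.

*Step 3. Properness.* By Steps 1 and 2, a subsequence of $\gamma_n$ converges uniformly to a path $\gamma$. This path is parametrized by $f$ and has its target in $\Lambda$. Suppose that $\gamma(t_0)\notin\Lambda$. Comparing values of $f$ shows that $\gamma_n(t)\in\phi_{[-1,1]}(\gamma_n(t_0))$ for $t$ near $t_0$ and large $n$. Hence $\gamma(t)$ lies on the orbit of $\gamma(t_0)$. Thus $\gamma\in W$, which proves (G3). ∎

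**Remark 7.2.** Condition (G2) is necessary for Theorem B. If the forward orbit of $p$ does not converge, then $W|_p$ is empty, and the Morse complex of $\{p\}\to X$ is zero. Smooth gradient flows can have such orbits [PM, Chapter 1]. If $X$ is compact and $f$ has finitely many critical values, one can still collapse each $\Lambda_i$ to a point. The quotient $X'$ falls under Proposition 7.1(a), so Theorem B applies to the composite $E\to X\to X'$.
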